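\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{exa}[prop]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Groups Definable in Presburger Arithmetic\\ up to Definable Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We classify the groups definable in Presburger arithmetic up to definable
isomorphism, without passing to a subgroup of finite index, and we determine
the definable homomorphisms between them. The classification extends to
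type-definable groups, and shows that each of these embeds in a definable group.
\end{abstract}

\section{Introduction}
Onshuus and Vicar\'ia \cite{OV}, following the study of ordered vector spaces in
\cite{ES}, proved that the groups definable in a $Z$-group are
abelian-by-finite, and determined the bounded ones up to finite index.
Acosta L\'opez \cite{A} then showed that every definable group has a subgroup of
finite index of the form $(Z^r\times O(a))/\Lambda$, where $O(a)$ is a product of
convex subgroups of $Z$ and $\Lambda$ is a lattice. This leaves three questions:
what the groups themselves are, when two of them are definably isomorphic, and
what happens for type-definable groups. The last one is treated in \cite{A2} for
subgroups of $(Z,+)$.

Our main result, Theorem \ref{main}, answers all three. It attaches to each
type-definable group $G$ an algebraic datum. This consists of a product $B$ of
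convex subgroups of $\bigcap_m mZ$, a compact group $K$ acting on $B$ by rational
matrices, a real and adelic chart of $K$, and a lift to $\QQ\otimes Z^n$ of the
periods of the chart. Every datum occurs, and $G$ is an explicit fibre product
built from its datum. The definable homomorphisms $G\to G'$, modulo conjugation by
$G'^{00}$, are exactly the morphisms of data. The theorem also tells which data
give definable groups, and shows that a type-definable group embeds in a definable
group of the same dimension. Corollary \ref{anymodel} gives the classification in
an arbitrary $Z$-group. For abelian groups Theorem \ref{abelian} is more explicit:
the subgroup of finite index in \cite{A} can be chosen to be a direct factor, and
isomorphism is a condition on one rational matrix.

The proof goes as follows. We take an idempotent in the semigroup of invariant
types of $G$, on which associativity forces the group law to be addition. This step
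follows an idea of \cite{A}, where a smaller semigroup of types at infinity is used.
We choose the idempotent in a minimal left ideal, as in the topological dynamics
of \cite{N}. Minimality shows that $G^{00}$ is isomorphic to a group $B$ as above,
see Theorem \ref{G00}. Pontryagin duality then lets us extend this isomorphism to an
exponential map whose image has finite index. Finally $B$ is a $\QQ$-vector space, so
finite groups have no higher cohomology with coefficients in it, and this recovers
$G$ and its morphisms from the datum. The structure theorems of \cite{OV} and
\cite{A} are not used.

\section{Boxes}
We work in a monster model $Z$ of Presburger arithmetic, and $M$ denotes a small
elementary submodel. Type-definable sets have finitely many variables. A map between
type-definable sets is called definable if it is the restriction of a definable
function. By compactness this is the same as having a type-definable graph. A
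\emph{morphism} of type-definable groups is a definable homomorphism, and
isomorphisms of such groups are always understood to be definable. We put
$V=\QQ\otimes Z$, and treat subsets of $\frac1mZ^n$ as subsets of $Z^n$ through
multiplication by $m$.

We need two facts about $Z$, see \cite{C}. By quantifier elimination, the type of
$x\in Z^n$ over $M$ is determined by the residues of $x$ modulo the positive integers
and by the inequalities $\ell x>c$, where $\ell$ is an integer linear form and
$c\in M$. By cell decomposition, on the realizations of a complete type over $M$ an
$M$-definable function has the form $Px+c$, with $P$ a rational matrix and $c$ a tuple
in $\QQ M$.

Recall also the following, see \cite{S}. If $H\leq G$ are $M$-type-definable groups and
$H$ has bounded index, then elements of $G$ with the same type over $M$ lie in the same
coset of $H$. If $H$ is normal, then $G/H$ is a compact Hausdorff group in the logic
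topology, whose closed sets are those with type-definable preimage. The smallest
type-definable subgroup of bounded index is denoted $G^{00}$.

Let $\Ad=\QQ\otimes\hat\ZZ$ be the ring of finite adeles. The residue map
$Z\to\hat\ZZ$ extends to a $\QQ$-linear map $\rho:V\to\Ad$ with
$\rho^{-1}(\hat\ZZ)=Z$. Its kernel is the $\QQ$-vector space $D=\bigcap_m mZ$. For
$a>0$ let $O(a)$ be the smallest convex subgroup of $Z$ containing $a$, and $o(a)$ the
largest one not containing $a$. For a tuple $a$ put $O(a)=\prod_iO(a_i)$.

\begin{defi}
A \emph{scale} is a nonzero type-definable convex subgroup of $Z$. A \emph{box} is a
group $B=\prod_{i=1}^n(C_i\cap D)$, where the $C_i$ are scales. The box is
\emph{principal} if each $C_i$ is either $Z$ or of the form $o(a_i)$.
\end{defi}

For a scale $C\neq Z$ put $\bar C=\bigcap_{c>C}O(c)$, and put $\bar Z=Z$. Since $c>C$
implies $C\subset o(c)$, we have $\bar C=O(a)$ if $C=o(a)$, and $\bar C=C$ if $C$ is not
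of this form. If $C\subsetneq C'$ then $\bar C\subset C'$. By compactness
$\rho(C)=\hat\ZZ$, and every small subset of $C$ has an upper bound in $C\cap D$.

\begin{nota}
Let $B$ be a box, and let $s$ be the number of $i$ such that $C_i$ has the form $o(a_i)$.
We choose $a_i=a_j$ whenever $C_i=C_j$. Put
\[\bar B=\prod_i\QQ\bar C_i\subset V^n,\qquad R_B=\RR^s\times\Ad^n,\qquad
\pi=(\pi_\infty,\rho):\bar B\to R_B,\]
where the coordinates of $\pi_\infty(x)$ are the standard parts of the ratios $x_i/a_i$.
The map $\pi$ is $\QQ$-linear and surjective, with kernel $B$. If $\Omega\subset R_B$ is
compact, then $\pi^{-1}(\Omega)$ is a type-definable subset of some $\frac1mZ^n$.
\end{nota}

\begin{lem}\label{box}
A box has no proper type-definable subgroup of bounded index. The morphisms between two
boxes $B$ and $B'$ are the rational matrices $P$ such that $P_{ji}=0$ unless
$C_i\subset C_j'$. Such a matrix maps $\bar B$ to $\bar B'$ and induces a continuous
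homomorphism $R_B\to R_{B'}$.
\end{lem}
\begin{proof}
It is enough to consider $B=C\cap D$ and $B'=C'\cap D$. Let everything be defined over
$M$, and put $X=\{x\in B\mid x>C\cap M\}$. This is the set of realizations of a complete
type over $M$, it is closed under addition, and $X-X=B$. The last equality gives the first
assertion.

A morphism has the form $Px+c$ on $X$. Additivity gives $c=0$, so the morphism is $P$ on
$X-X$. If $P\neq0$ then $PB=B$, so $PB\subset B'$ if and only if $C\subset C'$. In this
case $\bar C\subset\bar C'$. The induced map is multiplication by $P$ on $\Ad$. On the
real factor it is multiplication by a constant if $C=C'$, and zero otherwise.
\end{proof}

So $\Aut(B)$ is a subgroup of ${\rm GL}_n(\QQ)$, and it acts on $\RR^s$ by rational
matrices.

We recall the groups that appear in \cite{A}. Let $B$ be principal, let $L\subset\Ad^n$ be
a compact open subgroup, and put $U_L=\pi^{-1}(\RR^s\times L)$. Order the coordinates so
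that $C_1\supset\dots\supset C_n$. Then $L=P\hat\ZZ^n$ for an upper triangular
$P\in{\rm GL}_n(\QQ)$. This $P$ is an automorphism of $B$, and it identifies
$Z^r\times O(a)$ with $U_L$, where $r=n-s$.

A \emph{lattice} of $U_L$ is a subgroup $\Lambda$ that $\pi_\infty$ maps isomorphically
onto a full lattice of $\RR^s$. It meets every definable subset of $U_L$ in a finite set,
and $X+\Lambda=U_L$ for some definable $X\subset U_L$. Represent each coset of $\Lambda$ by
its lexicographically least element in $X$. This makes $U_L/\Lambda$ a definable group, and
the quotient map is definable on each definable subset of $U_L$.

\section{Idempotents in the semigroup of invariant types}
In this section $G$ is a group type-definable over $M$, and invariant means global and
$M$-invariant. The letter $N$ denotes a small set containing $M$. The product $p\otimes q$
of invariant types is defined by
\[(x,y)\vDash(p\otimes q)|N\quad\text{if and only if}\quad
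y\vDash q|N\text{ and }x\vDash p|Ny.\]
It is associative, and continuous in $p$, see \cite{S}.

\begin{nota}\label{semigroup}
Let $S$ be the compact space of invariant types concentrated on $G$. It is nonempty, since
every type over $M$ has an invariant extension. Let $p*q$ be the image of $p\otimes q$
under the product of $G$. Then $S$ is a semigroup and $p\mapsto p*q$ is continuous. A
compact Hausdorff semigroup with this property has a minimal left ideal, and the ideal
contains an idempotent \cite[Chapter 2]{HS}. Fix such an idempotent $w$. By minimality,
\begin{equation}\label{minimal}
\text{for every }q\in S\text{ there is }r\in S\text{ with }r*q*w=w.
\end{equation}
\end{nota}

\begin{lem}\label{bounded}
An $M$-type-definable subgroup $H\leq G$ that contains the realizations of $w|M$ has
bounded index.
\end{lem}
\begin{proof}
Let $g,g'\in G$ have the same type over $M$. Let $q\in S$ extend this type, and take $r$
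as in (\ref{minimal}). If $(x,y,z)\vDash(r\otimes q\otimes w)|M$, then $xyz$ and $z$ lie
in $H$, and so does $xy$. Now take $x'\vDash r|Mgg'$. Both $(x',g)$ and $(x',g')$ have
the type of $(x,y)$ over $M$. So $x'g,x'g'\in H$, and $g^{-1}g'\in H$. Hence the index is
at most the number of types over $M$.
\end{proof}

Call an invariant type $p$ in $Z^n$ \emph{free} if the coordinates of a realization of
$p|M$ are linearly independent over $\QQ M$. Then the coordinates of a realization of
$p|N$ are linearly independent over the span of $N$. Indeed, if $p$ implies $\ell x=c$,
then $c$ is fixed by $\Aut(Z/M)$, so $c\in\QQ M$.

The computation in the next lemma is the one made in \cite{A} for types at infinity.

\begin{lem}\label{linear}
There are a free invariant type $p$ in some $Z^n$ and an $M$-definable injection $i$ from
the set $X$ of realizations of $p|M$ into $G$, such that $i(p)=w$ and the following holds.
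If $(x,y)\vDash(p\otimes p)|N$, then $x+y\vDash p|N$ and $i(x+y)=i(x)i(y)$.
\end{lem}
\begin{proof}
Project $w$ onto a maximal set of coordinates that are linearly independent over $\QQ M$.
We get a free type $p_0$, and the projection has an $M$-definable inverse $j$ on the
realizations of $p_0|M$. As $w$ is idempotent, for $(x,y)\vDash(p_0\otimes p_0)|N$ we have
\[j(x)j(y)=j(Px+Qy+c),\qquad Px+Qy+c\vDash p_0|N,\]
where $P,Q$ are fixed rational matrices and $c\in\QQ M^n$.

The coordinates of $x$ and $y$ together are linearly independent over $\QQ M$. By
cancellation in $G$, the tuple $x$ is definable over $M$, $y$ and $Px+Qy+c$, so its
coordinates lie in the span of $M$, $y$ and $Px$. Hence $P$ is invertible, and likewise so
is $Q$. Associativity at a realization $(x,y,z)$ of $(p_0\otimes p_0\otimes p_0)|M$ reads
\[P(Px+Qy+c)+Qz+c=Px+Q(Py+Qz+c)+c.\]
By linear independence $P^2=P$ and $Q^2=Q$. So $P=Q=1$, and then $c\in M^n$. Take
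$p=p_0+c$ and $i(x)=j(x-c)$.
\end{proof}

We keep $p$, $i$ and $X$ for the rest of the section.

\begin{lem}\label{cone}
The set $X$ is closed under addition. The group $B_0=X-X$ is contained in $D^n$, and an
invertible rational matrix takes it to a box defined over $M$. There is an invariant
extension $q$ of $p|M$ such that $q+u=q$ for all $u\in B_0$.
\end{lem}
\begin{proof}
Take $(x,y)\vDash(p\otimes p)|M$. Since $x,y,x+y\in X$, they have the same residue, which
must be $0$. So $X\subset D^n$.

Call a rational linear form $\ell$ positive if it is positive on $X$. As $p$ is free, one
of $\pm\ell$ is positive for each $\ell\neq0$. For positive $\ell$, the set $\ell X$
consists of the realizations of a complete type over $M$, so it is a convex subset of $D$.
It contains $\ell x$, $\ell y$ and their sum, hence also $2\min(\ell x,\ell y)$. Being a
complete type, it is therefore closed under doubling, and by convexity under addition.
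Quantifier elimination now gives $X+X\subset X$.

For positive $\ell$ put
\[C_{\ell}=C_{-\ell}=\{z\in Z\mid |z|\leq\ell x\text{ for some }x\in X\},\]
and put $C_0=0$. For $\ell\neq 0$ this is a scale defined over $M$. Let
\[B_1=\{u\in D^n\mid\ell u\in C_\ell\text{ for all }\ell\},\]
a group containing $X$. We have $C_{\ell+\ell'}\subset C_\ell\cup C_{\ell'}$, and
$C_{t\ell}=C_\ell$ for $t\in\QQ^\times$. So the sets $\{\ell\mid C_\ell\subset C\}$, for
$C$ a convex subgroup, form a chain of subspaces. Choose a basis $\ell_1,\dots,\ell_n$
adapted to this chain. Each $\ell$ is a combination of the $\ell_k$ with
$C_{\ell_k}\subset C_\ell$. Therefore $(\ell_1,\dots,\ell_n)$ takes $B_1$ onto the box
$\prod_k(C_{\ell_k}\cap D)$.

Let $q$ say that $x\in X$, and that $\ell x>c$ for all positive $\ell$ and all
$c\in C_\ell$. Each single inequality is satisfied by an element of $X$. The sum of
finitely many such elements lies in $X$ and satisfies the corresponding inequalities
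together. So $q$ is consistent. It says that $x\in D^n$ and that, for positive $\ell$,
we have $\ell x>c$ exactly when $c$ is bounded above by an element of $C_\ell$. These
conditions determine a complete global type. They are $M$-invariant, and they are preserved
by translation by $B_1$. Finally, if $u\in B_1$ and $x\vDash q|Mu$, then $x,x+u\in X$. So
$B_1=X-X=B_0$.
\end{proof}

\begin{lem}\label{stab}
We have $p+u=p$ for all $u\in B_0$.
\end{lem}
\begin{proof}
By (\ref{minimal}) there is $r\in S$ with $r*i(q)*w=w$. So there are rational matrices
$P,Q,R$ and $c\in\QQ M^n$ such that, for $(g,x,y)\vDash(r\otimes q\otimes p)|N$,
\[g\,i(x)i(y)=i(z),\qquad\text{where }z=Pg+Qx+Ry+c\vDash p|N.\]
Let $u\in B_0$ have coordinates in $N$. As $q+u=q$, the triple $(g,x+u,y)$ also realizes
$(r\otimes q\otimes p)|N$. Hence $z+Qu\vDash p|N$. Since $N$ is arbitrary, $p+Qu=p$. In
particular $Qu\in X-X$, so $QB_0\subset B_0$.

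If $Qu=0$ then $i(x+u)=i(x)$, so $u=0$. The group $B_0$ contains $(C\cap D)^n$ for a scale
$C$, so it follows that $Q$ is invertible. Now $Q^{-1}$ is a rational polynomial in $Q$,
and $B_0$ is a $\QQ$-vector space. So $QB_0=B_0$, which proves the lemma.
\end{proof}

\begin{thm}\label{G00}
If $G$ is a group type-definable over $M$, then $G^{00}$ exists and is $M$-definably
isomorphic to a box defined over $M$.
\end{thm}
\begin{proof}
Let $x,x'\in X$ and $z\vDash p|Mxx'$. By Lemma \ref{stab} also $z+x\vDash p|Mxx'$. Then
Lemma \ref{linear} gives
\[i(z)i(x)i(x')=i(z+x)i(x')=i(z+x+x')=i(z)i(x+x').\]
So $i$ is an injective homomorphism on the commutative semigroup $X$. It extends to an
injective homomorphism $B_0\to G$ by $x-x'\mapsto i(x)i(x')^{-1}$, whose graph is
$M$-type-definable. The image $H$ has bounded index by Lemma \ref{bounded}. By Lemmas
\ref{cone} and \ref{box} it has no proper type-definable subgroup of bounded index. So $H$
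lies in every type-definable subgroup of $G$ of bounded index, that is, $H=G^{00}$.
\end{proof}

\section{Exponential maps}
For a box $B$, call a subgroup $E\subset R_B$ \emph{admissible} if
$E=E_\infty\times E_f$, with $E_\infty$ a linear subspace of $\RR^s$ and $E_f$ a compact
subgroup of $\Ad^n$. An open subgroup of $E$ is admissible and has finite index.

\begin{defi}
Let $G$ be a type-definable group, $K=G/G^{00}$, and $\nu:G\to K$ the projection. An
\emph{exponential} for $G$ is a homomorphism $\exp:U\to G$, where $U=\pi^{-1}(E)$ for a box
$B$ and an admissible $E\subset R_B$, such that:
\begin{enumerate}
\item $\exp$ is definable on $\pi^{-1}(\Omega)$ for each compact $\Omega\subset E$;
\item $\exp$ maps $B$ isomorphically onto $G^{00}$;
\item the induced map $e:E\to K$ is continuous and open, with discrete kernel.
\end{enumerate}
\end{defi}

The group $\exp(U)=\nu^{-1}(e(E))$ is abelian and has finite index. It equals
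$\exp(\pi^{-1}\Omega)$ for a compact $\Omega$, so it is type-definable. The map $\pi$
takes $\ker(\exp)$ isomorphically onto $\ker e$. The restriction of an exponential to the
preimage of an open subgroup of $E$ is again an exponential.

\begin{prop}\label{expexists}
Every type-definable group has an exponential.
\end{prop}
\begin{proof}
By Theorem \ref{G00} there is a definable function $\lambda:G\to Z^n$ which restricts to an
isomorphism of $G^{00}$ onto a box $B$. By compactness there is a symmetric open
neighbourhood $W$ of $1$ in $K$ such that $\lambda$ is injective on $\nu^{-1}(WW)$ and
$\lambda(gh)=\lambda(g)+\lambda(h)$ for $g,h\in\nu^{-1}(W)$. In particular the elements of
$\nu^{-1}(W)$ commute, and $W$ generates an open abelian subgroup $K_1$ of $K$.

By Pontryagin duality there is a compact subgroup $N\subset W$ such that $K_1/N$ is a Lie
group. Its Lie exponential $\RR^d\to K_1/N$ lifts to a continuous homomorphism
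$\gamma:\RR^d\to K_1$. Indeed the dual homomorphism extends from the character group of
$K_1/N$ to that of $K_1$, because $\RR^d$ is divisible. For a small closed ball $\beta$
around $0$, the set $W_0=\gamma(\beta)N$ is a compact neighbourhood of $1$ contained in $W$.

We claim that $\lambda(\nu^{-1}W_0)\subset\bar B$. Fix a coordinate $i$ and $c>C_i$. The
function $\lambda_i$ modulo $O(c)$ induces a map $\psi:W\to Z/O(c)$, with
$\psi(kk')=\psi(k)+\psi(k')$ whenever $k,k',kk'\in W$. As $|\lambda_i|<c$ on $G^{00}$,
compactness shows that $\psi$ vanishes near $1$. So $\psi$ is locally constant, and it
vanishes on the connected set $\gamma(\beta)$. It also vanishes on $N$, because $\psi(N)$ is
a finite subgroup of a torsion-free group. Thus $\lambda_i(\nu^{-1}W_0)\subset O(c)$ for all
$c>C_i$, which is the claim.

The set $\lambda(\nu^{-1}W_0)$ is type-definable and is a union of cosets of $B$. By
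compactness its image under $\pi$ lies in a compact set. Since preimages under $\pi$ of
compact sets are type-definable, $\pi\lambda$ induces a continuous map $\theta:W_0\to R_B$.
This map is injective, and additive where this makes sense. So $E_f=\theta(N)$ is a compact
subgroup of $R_B$, and therefore lies in $\Ad^n$. Likewise $\theta\gamma|_\beta$ is the
restriction of a linear map $\RR^d\to\RR^s$, whose image we call $E_\infty$. Put
$E=E_\infty\times E_f$. Then $\Omega_0=\theta(W_0)$ is the product of $E_f$ with a compact
convex neighbourhood of $0$ in $E_\infty$. The inverse of $\lambda$ is a definable bijection
\[\mu:\pi^{-1}(\Omega_0)\to\nu^{-1}(W_0),\]
and $\mu(u+v)=\mu(u)\mu(v)$ whenever $u,v,u+v\in\pi^{-1}(\Omega_0)$.

It remains to extend $\mu$, which is done much as in \cite{OV,A}. On the group
$\pi^{-1}(E_f)$ it is already a homomorphism. On the $\QQ$-vector space $\pi^{-1}(E_\infty)$
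put $\exp(u)=\mu(u/m)^m$, where $m$ is any positive integer with $\pi(u/m)\in\Omega_0$. By
convexity this does not depend on $m$, as one sees by comparing $m$ and $m'$ with $mm'$.
Taking $m$ large shows that it is a homomorphism. The two homomorphisms have commuting
images and agree on the intersection $B$ of their domains. So they define a homomorphism
$\exp:\pi^{-1}(E)\to G$ extending $\mu$.

Condition 1) holds because a compact subset of $E$ is covered by finitely many translates of
$\Omega_0$. Condition 2) is clear. Condition 3) holds because $e$ extends the homeomorphism
$\theta^{-1}:\Omega_0\to W_0$.
\end{proof}

Let $\phi:G\to G'$ be a morphism of groups with given exponentials. The preimage of
$G'^{00}$ has bounded index, so $\phi(G^{00})\subset G'^{00}$. Thus $\phi$ induces a
continuous homomorphism $f:K\to K'$ and, by Lemma \ref{box}, a rational matrix $P:B\to B'$.

\begin{lem}\label{rigid}
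The set of $u\in U$ such that $Pu\in U'$ and $\phi(\exp u)=\exp'(Pu)$ is the preimage of an
open subgroup of $E$.
\end{lem}
\begin{proof}
This set is a subgroup, so it suffices to see that it contains the preimage of a
neighbourhood of $0$. Choose a compact neighbourhood $\Omega'$ of $0$ in $E'$ on which $e'$
is injective. Then $\exp'$ is a definable bijection from $\pi^{-1}(\Omega')$ onto
$\nu'^{-1}(e'\Omega')$. Choose a compact neighbourhood $\Omega$ of $0$ in $E$ with
$fe(\Omega)\subset e'(\Omega')$. The map
\[(\exp')^{-1}\circ\phi\circ\exp:\pi^{-1}(\Omega)\to\pi^{-1}(\Omega')\]
is definable and agrees with $P$ on $B$. By compactness it agrees with $P$ on
$\pi^{-1}(\Omega_1)$ for a smaller neighbourhood $\Omega_1$.
\end{proof}

Conjugation on $G^{00}$ gives a homomorphism $\sigma:G\to\Aut(B)$. It is trivial on the
abelian group $\exp(U)$, so it factors through $K$. Call the exponential
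\emph{equivariant} if $U$ is $\sigma(G)$-invariant and
$g\exp(u)g^{-1}=\exp(\sigma(g)u)$ for all $g\in G$ and $u\in U$.

\begin{prop}\label{equiv}
Every exponential restricts to an equivariant one.
\end{prop}
\begin{proof}
Let $U_g$ be the subgroup given by Lemma \ref{rigid} for conjugation by $g$. It depends only
on the coset $g\exp(U)$. So $U_1=\bigcap_gU_g$ is a finite intersection, and is the preimage
of an open subgroup of $E$. If $u\in U_1$ and $g,h\in G$, then $\sigma(h)u$ and
$\sigma(gh)u$ lie in $U$, and
\[\exp(\sigma(g)\sigma(h)u)=gh\exp(u)h^{-1}g^{-1}=g\exp(\sigma(h)u)g^{-1}.\]
So $\sigma(h)u\in U_1$, and the restriction to $U_1$ is equivariant.
\end{proof}

\section{The classification}
\begin{defi}\label{datum}
A \emph{datum} $\Delta=(B,K,\sigma,e,\Lambda)$ consists of the following.
\begin{enumerate}
\item A box $B$, a compact Hausdorff group $K$, and a homomorphism $\sigma:K\to\Aut(B)$.
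Through $\sigma$ the group $K$ acts on $\bar B$ and on $R_B$.
\item A continuous open homomorphism $e:E\to K$ with discrete kernel, where $E\subset R_B$
is a $K$-invariant admissible subgroup. We require that $\sigma\circ e$ is trivial and that
$e(kx)=ke(x)k^{-1}$ for $k\in K$ and $x\in E$.
\item A $K$-invariant subgroup $\Lambda\subset\bar B$ that $\pi$ maps isomorphically onto
$\ker e$.
\end{enumerate}
A \emph{morphism} $\Delta\to\Delta'$ is a pair $(P,f)$, where $P$ is a rational matrix with
$PB\subset B'$ and $f:K\to K'$ is a continuous homomorphism, such that
\[P\sigma(k)=\sigma'(f(k))P\ \text{ for all }k\in K,\qquad P(\QQ\Lambda)\subset\QQ\Lambda',\]
and such that $PE_1\subset E'$ and $fe=e'P$ on $E_1$, for some open subgroup $E_1$ of $E$.
\end{defi}

An equivariant exponential for $G$ gives the datum $(B,G/G^{00},\sigma,e,\ker(\exp))$. We say
that $G$ \emph{realizes} $\Delta$ if $\Delta$ arises in this way, after identifying
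$G/G^{00}$ with $K$ as a topological group.

Given a datum we write $U=\pi^{-1}(E)$, $K_0=e(E)$ and $F=K/K_0$. The group $F$ is finite,
and the action of $K$ on $\bar B$ factors through it. The group $\ker e$ is discrete and
cocompact in $E$. Its intersection with $E_f$ is finite and torsion-free, hence trivial. So
$\pi_\infty$ maps $\Lambda$ isomorphically onto a full lattice of $E_\infty$.

The next lemma is standard, see \cite{Br}. A cocycle is a map with $c(gh)=c(g)+gc(h)$.

\begin{lem}\label{cocycle}
Let a group $\Gamma$ act on a $\QQ$-vector space $Y$.
\begin{enumerate}
\item If $A$ is a normal subgroup of finite index that acts trivially, then every
$\Gamma$-equivariant homomorphism $A\to Y$ extends to a cocycle $\Gamma\to Y$.
\item A cocycle that vanishes on a subgroup of finite index has the form $g\mapsto gy-y$.
\end{enumerate}
\end{lem}
\begin{proof}
1) In the inflation-restriction sequence the obstruction lies in $H^2(\Gamma/A,Y)$, which is
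zero.

2) The cocycle $c$ is constant on the left cosets of the subgroup. Its average $y'$ over
these cosets satisfies $y'=c(g)+gy'$. Take $y=-y'$.
\end{proof}

We now build a group from a datum. Since $B\cap\QQ\Lambda=0$, there is an exact sequence of
$\QQ[F]$-modules
\[0\to B\to Y\xrightarrow{\ \pi\ }\bar Y\to0,\qquad
Y=\bar B/\QQ\Lambda,\quad\bar Y=R_B/\pi(\QQ\Lambda).\]
The rule $e(x)\mapsto x$ defines an equivariant homomorphism $K_0\to\bar Y$. Extend it to a
cocycle $c:K\to\bar Y$ by Lemma \ref{cocycle}, and put
\begin{equation}\label{fibre}
G(\Delta)=\{(y,k)\in Y\rtimes K\mid\pi(y)=c(k)\}.
\end{equation}
This group is an extension of $K$ by $B$. Define $\exp:U\to G(\Delta)$ by
$\exp(u)=(u+\QQ\Lambda,e\pi u)$. Its kernel is $\Lambda$, its image is the preimage of $K_0$,
and $(y,k)\exp(u)(y,k)^{-1}=\exp(ku)$.

\begin{prop}\label{construct}
The group $G(\Delta)$ can be identified with a type-definable subgroup of a definable group
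$G^+$, both of dimension $n$, in such a way that it realizes $\Delta$ by means of $\exp$. If
$B$ is principal and $E$ is open in $R_B$, then we can take $G^+=G(\Delta)$.
\end{prop}
\begin{proof}
We first enlarge $B$ to a principal box $B^+$. Keep each scale that is $Z$ or of the form
$o(a)$. Replace any other scale $C_i$ by $o(a_i)$, where $a_i>C_i$ lies in every $C_j$ that
strictly contains $C_i$, making the same choice for equal scales. The inclusions among the
scales do not change, so $F$ acts on $B^+$. We have $\bar B\subset\bar B^+$, and $R_B$ sits
in $R_{B^+}=\RR^t\times\Ad^n$ as the subgroup where the new real coordinates vanish. Choose
an $F$-invariant compact open subgroup $L\supset E_f$ of $\Ad^n$, and let $U^+\subset\bar B^+$
be the preimage of $\RR^t\times L$. Then $U\subset U^+$.

Next we enlarge $\Lambda$ to an invariant lattice of $U^+$. The real $F$-modules $\RR^t$ and
$E_\infty$ have the invariant rational structures $\QQ^t$ and $\pi_\infty(\QQ\Lambda)$. The
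equivariant linear maps $\RR^t\to E_\infty$ that respect these structures are dense among all
equivariant linear maps. Approximating an equivariant projection onto $E_\infty$, we find one
that is injective on $E_\infty$. Its kernel is an invariant complement of $E_\infty$ spanned
by rational vectors, so it has an invariant full lattice. By Maschke's theorem
$\pi_\infty:\bar B^+\to\RR^t$ has an equivariant $\QQ$-linear section. Lift the lattice by this
section, and multiply it by a positive integer so that it lies in $U^+$. Call the result
$\Lambda_1$. Then $\Lambda^+=\Lambda\oplus\Lambda_1$ is an invariant lattice of $U^+$, and
$U\cap\Lambda^+=\Lambda$.

The group $A^+=U^+/\Lambda^+$ is definable, and $F$ acts on it by definable automorphisms. The
normal subgroup $A=U/\Lambda$ of $G(\Delta)$ embeds equivariantly in $A^+$. Write $G(\Delta)$
as the set $A\times F$ with product
\begin{equation}\label{product}
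(a,\alpha)(a',\alpha')=(a+\alpha a'+z(\alpha,\alpha'),\alpha\alpha'),
\end{equation}
where $z:F^2\to A$ is a normalized $2$-cocycle. The same formula defines a group $G^+$ on
$A^+\times F$. It is definable, since $z$ takes finitely many values.

For compact $\Omega\subset E$, the set $\pi^{-1}(\Omega)$ lies in a definable subset of $U^+$,
so $\exp$ is definable on it. The group $A$ is the image of one such set. So $G(\Delta)$ is
type-definable. Its subgroup $\exp(B)$ has bounded index, so it is $G(\Delta)^{00}$ by Lemma
\ref{box}. As $B$ and $A^+$ have dimension $n$, so do $G(\Delta)$ and $G^+$. Each closed subset
of $K$ is a finite union of translates of sets $e(\Omega)$, and so has type-definable preimage.
Thus the bijection $G(\Delta)/G(\Delta)^{00}\to K$ is continuous, hence a homeomorphism, and
$G(\Delta)$ realizes $\Delta$.

If $B$ is principal and $E$ is open, then $B^+=B$ and $\Lambda_1=0$, and we can take $L=E_f$.
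\end{proof}

\begin{thm}\label{main}\strut
\begin{enumerate}
\item Every type-definable group realizes a datum, and every datum is realized. A group that
realizes $\Delta$ is isomorphic to the group $G(\Delta)$ of (\ref{fibre}).
\item Let $G$ and $G'$ realize $\Delta$ and $\Delta'$. The assignment $\phi\mapsto(P,f)$ maps
the morphisms $G\to G'$ onto the morphisms $\Delta\to\Delta'$. Two morphisms have the same
image if and only if they differ by conjugation by an element of $G'^{00}$.
\item $G$ and $G'$ are isomorphic if and only if there is a morphism $(P,f):\Delta\to\Delta'$
such that $P:B\to B'$ and $f:K\to K'$ are bijective.
\item A group that realizes $\Delta$ is definable if and only if $B$ is principal and $E$ is
open in $R_B$.
\item Every type-definable group is isomorphic to a subgroup of a definable group of the same
dimension.
\end{enumerate}
\end{thm}
\begin{proof}
We begin with 2). If $\phi$ is a morphism, then $(P,f)$ is clearly compatible with the actions.
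Lemma \ref{rigid} gives an open subgroup $E_1$ on which $fe=e'P$. It also shows that $P$ maps
$\Lambda\cap\pi^{-1}(E_1)$, which has finite index in $\Lambda$, into $\Lambda'$. So $(P,f)$ is
a morphism of data.

For surjectivity we first put $G$ in the form (\ref{fibre}) as an abstract group. The rule
$\exp(u)\mapsto u+\QQ\Lambda$ is an equivariant homomorphism $\exp(U)\to Y$. Extend it to a
cocycle $\tilde c:G\to Y$. The cocycle $\pi\tilde c$ vanishes on $G^{00}$, so it comes from a
cocycle $c:K\to\bar Y$, which extends $e(x)\mapsto x$. The homomorphism
$(\tilde c,\nu):G\to Y\rtimes K$ takes values in the group (\ref{fibre}) defined by this $c$.
It induces the identity on $B$ and on $K$, so it is a bijection onto that group. It is also
compatible with the maps $\exp$. Do the same for $G'$, with a cocycle $c'$.

Now let $(P,f)$ be a morphism of data, with $E_1$ as in Definition \ref{datum}. Then $P$
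induces maps $Y\to Y'$ and $\bar Y\to\bar Y'$. Let $K$ act on $\bar Y'$ through $f$. The
cocycle $c'f-Pc$ vanishes on $e(E_1)$, so by Lemma \ref{cocycle} there is $y_0\in Y'$ with
\[c'(f(k))-Pc(k)=\pi(f(k)y_0-y_0)\quad\text{for all }k\in K.\]
Therefore
\[\phi(y,k)=(Py+f(k)y_0-y_0,\ f(k))\]
defines a homomorphism $G\to G'$ that induces $P$ and $f$. The group $f(e(E_1))\subset e'(E')$
acts trivially on $Y'$, so $\phi(\exp u)=\exp'(Pu)$ for $u\in\pi^{-1}(E_1)$. Choose a compact
$\Omega\subset E_1$ with $e(\Omega)=e(E_1)$. The graph of $\phi$ is a finite union of
translates of the type-definable set
$\{(\exp u,\exp'Pu)\mid u\in\pi^{-1}(\Omega)\}$. So $\phi$ is definable.

Suppose that $\phi_1$ and $\phi_2$ induce the same pair. Then
$g\mapsto\phi_2(g)\phi_1(g)^{-1}$ is a cocycle with values in $G'^{00}\cong B'$. By Lemma
\ref{rigid} it vanishes on a subgroup of finite index. By Lemma \ref{cocycle} it is a
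coboundary, which says that $\phi_2$ is conjugate to $\phi_1$ by an element of $G'^{00}$.
Conversely, such a conjugation changes neither $P$ nor $f$. This proves 2).

If $P$ and $f$ are bijective then so is $\phi$, and the inverse of $\phi$ has type-definable
graph. This gives 3). Now 1) follows from 3) and Propositions \ref{expexists}, \ref{equiv} and
\ref{construct}. Part 5) and the sufficiency in 4) follow from 1) and Proposition
\ref{construct}.

Finally suppose that $G$ is definable. Choose a compact neighbourhood $\Omega$ of $0$ in $E$ on
which $e$ is injective. By compactness there is a definable set between $G^{00}$ and
$\nu^{-1}(e\Omega)$. Its image under the inverse of $\exp$ is a definable set $X$ with
$B\subset X\subset\pi^{-1}(\Omega)$. By compactness again, $X$ contains
$\prod_i(I_i\cap mZ)$ for some $m>0$, where $I_i=Z$ if $C_i=Z$, and $I_i=[-c_i,c_i]$ with
$c_i>C_i$ otherwise. In the second case $\bar C_i\neq C_i$, since $X\subset\bar B$. So $B$ is
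principal. Moreover $\pi(X)$ is a neighbourhood of $0$ in $R_B$, so $E$ is open.
\end{proof}

The datum of a definable group has a finite description. After a change of basis
$U=Z^r\times O(a)$. The datum is then given by the tuple $a$, a finite group $F$ acting on $U$
by integer matrices, an invariant lattice $\Lambda$ of $U$, and the class of the extension $K$
in $H^2(F,K_0)$, where $K_0=(\RR^s\times\hat\ZZ^n)/\pi\Lambda$. This cohomology group is finite,
since it is killed by $|F|$ and multiplication by $|F|$ on $K_0$ has finite kernel and cokernel.

Any $Z$-group can be taken as $M$, so the next statement removes the saturation hypothesis. Say
that a datum is \emph{over $M$} if $B$ is principal, the $a_i$ can be chosen in $M$, the group
$E$ is open, and $\Lambda\subset\QQ M^n$.

\begin{cor}\label{anymodel}
The groups definable in $M$, up to isomorphism definable in $M$, correspond bijectively to the
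data over $M$, up to isomorphism.
\end{cor}
\begin{proof}
Two $M$-definable groups that are isomorphic in $Z$ are $M$-definably isomorphic, since
$M\prec Z$. So we only have to see which data occur.

Let $G$ be $M$-definable. By Theorem \ref{G00}, the box $B$ and the function $\lambda$ in the
proof of Proposition \ref{expexists} can be taken over $M$. A scale $o(a_i)$ defined over $M$ is
an intersection of intervals with endpoints in $M$, so we may take $a_i\in M$. The group
$\Aut(Z/M)$ acts trivially on $K$ and on $R_B$. Hence it commutes with $\mu$, and so with $\exp$.
It therefore preserves $\Lambda$, and fixes it pointwise because $\pi$ is injective on
$\Lambda$. So $\Lambda\subset\QQ M^n$.

Conversely, take a datum over $M$. Then $A=U/\Lambda$ and the action of $F$ on it are
$M$-definable. The quotient $A/A(M)\cong U/U(M)$ is a $\QQ$-vector space, so the map
$H^2(F,A(M))\to H^2(F,A)$ is onto. Thus the cocycle $z$ in (\ref{product}) can be chosen with
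values in $A(M)$, and the group is $M$-definable.
\end{proof}

For abelian groups the compact group can be eliminated from the invariants. Consider a group
\begin{equation}\label{abform}
A=F\times(Z^r\times O(a))/\Lambda,
\end{equation}
with $F$ finite abelian and $\Lambda$ a lattice. Let $B\subset Z^n$ be the corresponding box.
For a prime $p$, the residues of the elements of $\Lambda$ define a $\ZZ_p$-linear map
$\rho_p:\ZZ_p\otimes\Lambda\to\ZZ_p^n$. The completion $\hat A=\varprojlim A/mA$ is the product
of the groups $\hat A_p=(\ZZ_p\otimes F)\times\operatorname{coker}\rho_p$. Put
\[T_p=\ker\rho_p,\qquad J_p=\ZZ_p^n+\QQ_p\operatorname{im}\rho_p\subset\QQ_p^n,\qquad
H_p=\text{the torsion subgroup of }\hat A_p.\]
Note that $\hat A_p/H_p=J_p/\QQ_p\operatorname{im}\rho_p$.

\begin{thm}\label{abelian}\strut
\begin{enumerate}
\item Every definable abelian group is isomorphic to a group of the form (\ref{abform}).
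\item Two such groups $A$ and $A'$ are isomorphic if and only if $H_p\cong H_p'$ for all $p$,
and there is an invertible rational matrix $P$ with
\[PB=B',\qquad P(\QQ\Lambda)=\QQ\Lambda',\qquad PT_p=T_p',\qquad PJ_p=J_p'\quad
\text{for all }p.\]
\end{enumerate}
\end{thm}
\begin{proof}
1) Let $A$ be definable and abelian. By Theorem \ref{main} it has an exponential
$\exp:U_L\to A$. Choose one whose image $A_0$ has the least possible index. Let $g\in A$ have
order $p^k>1$ modulo $A_0$, and write $p^kg=\exp(u)$. We claim that $u\in p^kU_L$.

Otherwise $u=p^jv$ with $j<k$ and $v\in U_L\setminus pU_L$. The element
$g_1=p^{k-j}g-\exp(v)$ is killed by $p^j$. Since $U_L/p^jU_L$ is a free $\ZZ/p^j$-module, there
is a homomorphism $\chi:U_L\to\ZZ/p^j$ with $\chi(v)=1$. The homomorphism
$x\mapsto\exp(x)+\chi(x)g_1$ sends $v$ to $p^{k-j}g$, and $v/p^{k-j}$ has order $p^{k-j}$ modulo
$U_L$. So this homomorphism extends to the group $U_L+\ZZ v/p^{k-j}$, which has the form
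$U_{L'}$, by sending $v/p^{k-j}$ to $g$. The extension is an exponential, since it agrees with
$\exp$ on $\ker\chi$. Its image contains $g$ and $A_1=\exp(\ker\chi)$, so it contains $A_1$ with
index at least $p^k$. But $[A_0:A_1]\leq p^j$, which contradicts the choice of $A_0$.

By the claim, $g-\exp(u/p^k)$ is a lift of $g+A_0$ of order $p^k$. Decompose $A/A_0$ into cyclic
groups of prime power order and lift the generators in this way. We obtain a finite complement
to $A_0\cong U_L/\Lambda$.

\medskip

2) Write $U=Z^r\times O(a)$. Let $\phi:A\to A'$ be an isomorphism, with matrix $P$. Then
$\hat A\cong\hat A'$, so $H_p\cong H_p'$. By Theorem \ref{main} we have $PB=B'$ and
$P(\QQ\Lambda)=\QQ\Lambda'$. By Lemma \ref{rigid} there is $m>0$ such that $\phi\exp=\exp'P$ on
$mU$. So the isomorphism $\hat A_p/H_p\to\hat A_p'/H_p'$ agrees with $P$ on a subgroup of finite
index, hence everywhere. This gives $PJ_p=J_p'$. Also $P(\Lambda\cap mU)\subset\Lambda'$, and
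$\ZZ_p\otimes(\Lambda\cap mU)=\rho_p^{-1}(m\ZZ_p^n)$ contains $T_p$. So $PT_p\subset T_p'$, and
equality follows by symmetry.

Conversely, assume the conditions, and use $P$ to identify $\bar B$ with $\bar B'$. Then
$U=U_L$ and $U'=U_{L'}$ for some $L$ and $L'$, and $\QQ\Lambda=\QQ\Lambda'$. Write
$\Lambda_p=\ZZ_p\otimes\Lambda$, and let $L_p$ be the $p$-component of $L$. Outside a finite set
$\Sigma$ of primes we have $L_p=L_p'$ and $\Lambda_p=\Lambda_p'$. For $p\in\Sigma$ the compact
groups $\{x\in\Lambda_p\mid\rho_p(x)\in p^kL_p\}$ decrease with $k$, and their intersection is
$T_p=T_p'$. So for large $k$ they lie in the open group $\Lambda_p'$. The same holds with
$\Lambda_p$ and $\Lambda_p'$ exchanged. Hence, if $m$ is a large power of
$\prod_{p\in\Sigma}p$, then $mU\subset U'$ and $\Lambda\cap mU=\Lambda'\cap mU$. Thus
$A_1=mU/(\Lambda\cap mU)$ is a definable subgroup of finite index in both $A$ and $A'$.

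The completion $\hat A_1$ is an open subgroup of both $\hat A$ and $\hat A'$. For almost all $p$
the three groups have the same $p$-component, and we let $h_p$ be the identity. For the other
$p$, the modules $\hat A_p$ and $\hat A_p'$ have isomorphic torsion and the same free quotient.
So there is an isomorphism $h_p$ between them that induces the identity on this quotient. On the
$p$-component of $\hat A_1$ it differs from the inclusion by a homomorphism into the finite group
$H_p'$. After replacing $A_1$ by $kA_1$ for a suitable $k>0$, we therefore have an isomorphism
$h=\prod_ph_p:\hat A\to\hat A'$ that is the identity on $\hat A_1$.

It remains to lift $h$. By saturation the map $A'\to\hat A'$ is onto, and its kernel
$\bigcap_kkA'$ is divisible. Choose $g_i\in A$ whose classes decompose $A/A_1$ as a direct sum of
cyclic groups, of orders $d_i$, and put $b_i=d_ig_i\in A_1$. Choose $g_i'\in A'$ lying over the
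image of $g_i$ under $h$. Then $d_ig_i'-b_i$ lies in the divisible kernel, so we can adjust
$g_i'$ to get $d_ig_i'=b_i$. There is now a homomorphism $A\to A'$ which is the identity on $A_1$
and sends $g_i$ to $g_i'$. It is definable because $A_1$ has finite index. It is bijective
because it induces the bijection $A/A_1\to A'/A_1$ given by $h$.
\end{proof}

We finish with an example showing that the isomorphism classes carry arithmetic information.

\begin{exa}
Let $\mathcal O$ be the ring of integers of a number field $k$, with basis
$\omega_1=1,\omega_2,\dots,\omega_n$. Take $t_1\in D$ positive, and take
$t_2,\dots,t_n\in o(t_1)\cap D$ linearly independent over $\QQ$. Put
$t=\sum_i\omega_i\otimes t_i$. For a nonzero ideal $I$ of $\mathcal O$, the group $tI$ is a
lattice of $I\otimes O(t_1)$. So we have a definable group
\[A_I=(I\otimes O(t_1))/tI.\]
Here every $\rho_p$ is zero, so $J_p=\ZZ_p\otimes I$.

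A $\QQ$-linear map $P:k\to k$ preserves $tk$ if and only if $P(\omega_ix)=\omega_iP(x)$ for all
$i$ and $x$, that is, if and only if it is multiplication by an element of $k$. By Theorem
\ref{abelian}, the groups $A_I$ and $A_{I'}$ are isomorphic exactly when $I$ and $I'$ lie in the
same ideal class. In contrast, for a nonzero $t\in\mathcal O$ all the finite groups $I/tI$ are
isomorphic.

Since $I\oplus I'\cong\mathcal O\oplus II'$ as $\mathcal O$-modules, we have
$A_I\times A_{I'}\cong A_{\mathcal O}\times A_{II'}$. An ideal class of order two thus gives two
non-isomorphic definable groups whose squares are isomorphic.
\end{exa}

\begin{thebibliography}{10}
\bibitem{A} J.~P. Acosta L\'opez.
\newblock Groups definable in Presburger arithmetic.
\newblock arXiv:1904.00321, 2019.

\bibitem{A2} J.~P. Acosta L\'opez.
\newblock One dimensional groups definable in the $p$-adic numbers.
\newblock arXiv:1811.09854, 2018.

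\bibitem{Br} K.~S. Brown.
\newblock {\em Cohomology of Groups}.
\newblock Springer, 1982.

\bibitem{C} R.~Cluckers.
\newblock Presburger sets and $p$-minimal fields.
\newblock {\em J. Symbolic Logic}, 68:153--162, 2003.

\bibitem{ES} P.~E. Eleftheriou and S.~Starchenko.
\newblock Groups definable in ordered vector spaces over ordered division rings.
\newblock {\em J. Symbolic Logic}, 72:1108--1140, 2007.

\bibitem{HS} N.~Hindman and D.~Strauss.
\newblock {\em Algebra in the Stone-\v{C}ech Compactification}.
\newblock De Gruyter, 1998.

\bibitem{N} L.~Newelski.
\newblock Topological dynamics of definable group actions.
\newblock {\em J. Symbolic Logic}, 74:50--72, 2009.

\bibitem{OV} A.~Onshuus and M.~Vicar\'ia.
\newblock Definable groups in models of Presburger arithmetic.
\newblock {\em Ann. Pure Appl. Logic}, 171, 2020. arXiv:1612.09042.

\bibitem{S} P.~Simon.
\newblock {\em A Guide to NIP Theories}.
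\newblock Cambridge University Press, 2015.
\end{thebibliography}
\end{document}
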